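\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dds}{dd^{\#}}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title{Super currents and tropical hypersurfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lagerberg showed that tropical hypersurfaces in $\R^{n}$ correspond
bijectively to closed, positive super currents of bidegree $(1,1)$ with
$(n-1)$-dimensional support and integral normal vectors. We give an
elementary proof. The potential of the current comes from one
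application of Jensen's inequality, and it is a tropical polynomial
because a certain graph is connected.
\end{abstract}

\maketitle
\tableofcontents

A complex hypersurface, together with its multiplicities, can be
recovered from its current of integration. Lagerberg
\cite[Proposition 4.7]{Lagerberg} found the tropical counterpart of this
fact, and described the currents that occur: they are the closed,
positive $(1,1)$-currents on $\R^{n}$ which have support of dimension
$n-1$ and integral normal vectors. The purpose of this note is to prove
his theorem (Theorem \ref{thm:main} below) using only calculus and
convolution.

The argument in \cite{Lagerberg} has an analytic and a geometric part.
The analytic part produces a convex potential. It rests on the smoothing
of a closed current within its cohomology class, the Poincar\'e lemma for
currents, and the characterization of non-smooth convex functions by
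their Hessians (items 1.9, 1.10, 1.12 and 1.13 there). The later accounts
in \cite[Section 2]{Eliyashev} and \cite[Section 3]{Berndtsson} also
obtain the potential as a distribution first, and then conclude that it
is a convex function. The geometric part shows that the components of the
complement of the support are convex (item 1.14), deduces that the
support is piecewise affine, and only then writes the potential as a
maximum of affine functions.

We keep Lagerberg's idea of recognizing a convex potential as such a
maximum, but need none of these intermediate results. The analytic part
is replaced by the inequality \eqref{eq:jensen}, which involves only
smooth functions. The geometric part is replaced by the observation that
the components of the complement form a connected graph, whose edges are
the pieces of the support. No information about their shape is used.
Connectedness also settles three points left implicit in
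\cite{Lagerberg}: the maximum has finitely many terms, integral normal
vectors give integral exponents, and the current is determined by the
hypersurface. Both replacements adapt known devices, which are credited in
Remarks \ref{rem:hormander} and \ref{rem:mikhalkin}.

\section{Positive super currents in $\R^{n}$}

Only bidegree $(1,1)$ is needed, and we write the notions of
\cite{Lagerberg} in coordinates.

\begin{defn}
A \emph{$(1,1)$-current} is an expression
$T=\sum_{i,j}T_{ij}\,dx_{i}\wedge d\xi_{j}$, where the $T_{ij}$ are real
distributions on $\R^{n}$. It is \emph{closed} if
$\partial_{k}T_{ij}=\partial_{i}T_{kj}$ for all $i,j,k$. It is
\emph{positive} if $T_{ij}=T_{ji}$ and
$\sum_{i,j}\langle T_{ij},\beta_{i}\beta_{j}\rangle\geq0$ for all test
functions $\beta_{1},\dots,\beta_{n}$. A \emph{potential} of $T$ is a
continuous function $f:\R^{n}\to\R$ such that
\[
T=\dds f:=\sum_{i,j}\partial_{i}\partial_{j}f\,dx_{i}\wedge d\xi_{j}.
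\]
\end{defn}

Fix a radial function $\rho\geq0$, supported in the unit ball, such that
$\sqrt{\rho}$ is smooth and $\int\rho=1$. Let
$\rho_{\epsilon}(x)=\epsilon^{-n}\rho(x/\epsilon)$. If $T$ is positive,
the choice $\beta_{i}=v_{i}\sqrt{\rho_{\epsilon}(x-\cdot)}$, with
$v\in\R^{n}$, shows that the matrix $(T_{ij}\star\rho_{\epsilon})(x)$ is
positive semidefinite. Convolution with $\rho_{\epsilon}$ also shows that
$\dds f$ is closed and positive when $f$ is convex, and that a continuous
$f$ satisfies $\dds f=0$ on a connected open set exactly when it is affine
there. In particular, a potential is unique up to an affine function.

\begin{lem}\label{lem:potential}
A closed, positive $(1,1)$-current $T$ with $0\notin\Supp T$ has a convex
potential which vanishes near $0$.
\end{lem}

\begin{proof}
Let $T=0$ on $B(0,2r)$, and let $0<\epsilon,\delta<r$. Since $T$ is
closed, each smooth form $\sum_{i}(T_{ij}\star\rho_{\epsilon})\,dx_{i}$ is
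closed, hence equal to $du_{j}$ for a smooth function $u_{j}$. By
symmetry, $\sum_{j}u_{j}\,dx_{j}$ is closed too, say equal to
$df_{\epsilon}$. The smooth function $f_{\epsilon}$ has Hessian
$(T_{ij}\star\rho_{\epsilon})$, so it is convex, and it is affine on
$B(0,2r-\epsilon)$. Subtracting an affine function, we make it vanish on
this ball. Then $f_{\epsilon}\geq0$ by convexity.

The functions $f_{\delta}\star\rho_{\epsilon}$ and
$f_{\epsilon}\star\rho_{\delta}$ have the same Hessian and vanish near
$0$, so they are equal. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
0\leq f_{\delta}\leq f_{\delta}\star\rho_{\epsilon}
=f_{\epsilon}\star\rho_{\delta}.
\end{equation}
Thus $\limsup_{\delta\to0}f_{\delta}\leq f_{\epsilon}$ pointwise for every
$\epsilon$, and hence
$\limsup_{\delta\to0}f_{\delta}\leq\liminf_{\epsilon\to0}f_{\epsilon}$.
So $f=\lim_{\delta\to0}f_{\delta}$ exists and is finite. It is convex and
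vanishes on $B(0,r)$. By \eqref{eq:jensen} with $\epsilon$ fixed, the
$f_{\delta}$ are locally uniformly bounded, and dominated convergence
gives $\dds f=\lim_{\delta\to0}T\star\rho_{\delta}=T$.
\end{proof}

\begin{rem}\label{rem:hormander}
Regularizing twice is the classical way to show that a given distribution
is a convex or subharmonic function, cf.\ \cite[Section 4.1]{Hormander}.
Here no such distribution is given, and the same device serves to
construct the potential.
\end{rem}

\section{Supports of dimension $n-1$}

The supports considered in \cite[Definition 4.6]{Lagerberg} are made of
finitely many smooth $(n-1)$-dimensional pieces, which are joined along
manifolds of smaller dimension. We make this precise as follows; a looser
reading is treated in Remark \ref{rem:reading}.

\begin{defn}\label{def:dimension}
A closed set $Z\subset\R^{n}$ is \emph{thin} if it is covered by finitely
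many smooth submanifolds of dimension at most $n-2$. A closed set
$S\subset\R^{n}$ has \emph{dimension $n-1$} if, for some thin
$Z\subset S$, the set $S\setminus Z$ is a smooth hypersurface with
finitely many components. We call these components \emph{facets}, and the
components of $\R^{n}\setminus S$ \emph{chambers}. We allow $S$ to be
empty.
\end{defn}

Such a set $S$ has measure zero, so the union of the chambers is dense.
Each point of a facet has a neighbourhood which $S$ cuts, up to a
diffeomorphism, into two half-balls. The unordered pair of chambers
containing these half-balls is locally constant along the facet, hence
constant. We call these two chambers, which a priori may coincide, the
\emph{sides} of the facet. Let $\Gamma$ be the graph whose vertices are
the chambers, and in which each facet is an edge joining its sides.

\begin{lem}\label{lem:connected}
1) If $Z$ is thin and $\Omega$ is open and convex, then
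$\Omega\setminus Z$ is connected and dense in $\Omega$. Hence a continuous
function on $\Omega$ which is locally affine on $\Omega\setminus Z$ is
affine.

2) The graph $\Gamma$ is connected. Hence, if there are $N$ facets, there
are at most $N+1$ chambers.
\end{lem}

\begin{proof}
1) Density holds because $Z$ has measure zero. Let
$p,q\in\Omega\setminus Z$. The lines joining $p$ or $q$ to points of $Z$
are covered by finitely many smooth images of manifolds of dimension at
most $n-1$, so their union has measure zero. For $y\in\Omega$ outside this
union, the path $[p,y]\cup[y,q]$ lies in $\Omega\setminus Z$.

2) The chambers and facets belonging to one component of $\Gamma$ have an
open union. These unions partition the connected set $\R^{n}\setminus Z$,
so there is only one.
\end{proof}

Now let $T$ be a closed, positive $(1,1)$-current whose support has
dimension $n-1$. After a translation Lemma \ref{lem:potential} applies, so
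$T$ has a potential. On each chamber $C$ it agrees with an affine function
$\ell_{C}$.

\begin{defn}\label{def:normal}
The \emph{normal vector} of $T$ along a facet with sides $C$ and $C'$ is
$\pm(\nabla\ell_{C}-\nabla\ell_{C'})$. It is \emph{integral} if it lies in
$\Z^{n}$.
\end{defn}

This vector does not depend on the potential, and it is orthogonal to the
facet because $\ell_{C}=\ell_{C'}$ there. The set of normal vectors does
not depend on $Z$ either, since no facet is contained in a thin set.

\begin{rem}\label{rem:mikhalkin}
In the proof in \cite{Lagerberg}, integrality is imposed on the slopes of
a potential. We impose it only on their jumps, which is a formally weaker
hypothesis. Recovering the slopes by going from chamber to chamber is
familiar from the construction of a tropical polynomial out of a balanced
polyhedral complex, cf.\ \cite{Mikhalkin}.
\end{rem}

\section{Tropical geometry}

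\begin{defn}
A \emph{tropical polynomial} is a function
$f=\max_{\alpha\in A}\ell_{\alpha}$, where $A\subset\Z^{n}$ is finite and
non-empty, and $\ell_{\alpha}(x)=\alpha\cdot x+c_{\alpha}$ with
$c_{\alpha}\in\R$. Its \emph{tropical hypersurface} $V_{f}$ is the
non-smooth locus of $f$, equipped with the normal vectors described next.
\end{defn}

Let us recall the structure of $V_{f}$. Where only one term attains the
maximum, $f$ is locally affine, and where two terms do, $f$ is not
differentiable. So $V_{f}=\Supp\dds f$ as sets. Discard superfluous terms
one at a time, until none is left. Then no three terms agree on a
hyperplane, since one of them would be a convex combination of the other
two. Therefore the set $Z_{f}$, where at least three terms attain the
maximum, is thin. The rest of $V_{f}$ is the disjoint union of the convex
sets $V_{\alpha\beta}$, on which the maximum is attained by exactly the
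two terms $\ell_{\alpha}$ and $\ell_{\beta}$. Near a point
$p\in V_{\alpha\beta}$ we have
\begin{equation}\label{eq:local}
f(x)=\max(\ell_{\alpha},\ell_{\beta})(x)
=\tfrac{1}{2}(\ell_{\alpha}+\ell_{\beta})(x)
+\tfrac{1}{2}\,|(\alpha-\beta)\cdot(x-p)|.
\end{equation}
Thus $V_{f}$ has dimension $n-1$, and its facets are the non-empty sets
$V_{\alpha\beta}$.

The \emph{normal vector} of $V_{\alpha\beta}$ is $\pm(\alpha-\beta)$.
Giving it amounts to giving the \emph{weight} of the facet, the greatest
common divisor of the entries of $\alpha-\beta$. Two tropical
hypersurfaces $V_{f}$ and $V_{g}$ are \emph{equal} if they are the same
set and have the same normal vectors outside $Z_{f}\cup Z_{g}$. The
weights cannot be left out of the theorem, since $f$ and $2f$ have the
same non-smooth locus.

\subsection{Tropical hypersurfaces as currents}

\begin{thm}[Lagerberg]\label{thm:main}
The map $V_{f}\mapsto\dds f$ is a well-defined bijection from the tropical
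hypersurfaces in $\R^{n}$ onto the closed, positive $(1,1)$-currents with
support of dimension $n-1$ and integral normal vectors. Its inverse sends
a current to its support, equipped with its normal vectors.
\end{thm}

\begin{proof}
Let $T$ be such a current. Translations preserve the class of tropical
polynomials, so we may assume that $0\notin\Supp T$. Let $f$ be the
potential given by Lemma \ref{lem:potential}. For each chamber $C$, the
convex function $f-\ell_{C}$ vanishes on the open set $C$, so
$f\geq\ell_{C}$ on $\R^{n}$. There are finitely many chambers, by Lemma
\ref{lem:connected}. Hence
\begin{equation}\label{eq:max}
f=\max_{C}\ell_{C}
\end{equation}
on the union of the chambers, and by continuity everywhere. The slope
$\nabla\ell_{C}$ is zero for the chamber containing the origin, and it
changes by an element of $\Z^{n}$ along each edge of the connected graph
$\Gamma$. So all slopes lie in $\Z^{n}$, and $T=\dds f$ with $f$ a
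tropical polynomial.

Conversely, if $f$ is a tropical polynomial, then $\dds f$ is closed and
positive, since $f$ is convex. Its support is $V_{f}$, which has dimension
$n-1$. By \eqref{eq:local} its normal vectors are those of $V_{f}$, and so
they are integral. In particular, $\dds f$ determines $V_{f}$.

Finally, $V_{f}$ determines $\dds f$. Indeed, if $V_{f}=V_{g}$, the
absolute values in \eqref{eq:local} cancel in $f-g$, so $f-g$ is locally
affine outside the thin set $Z_{f}\cup Z_{g}$. By Lemma
\ref{lem:connected} it is affine, and $\dds f=\dds g$.
\end{proof}

Formula \eqref{eq:max} was obtained without using integrality. The
flatness of the support, which is a step in the original proof, is
therefore a consequence of this one (cf.\ \cite[Corollary 4.8]{Lagerberg}):

\begin{cor}
Let $T$ be a closed, positive $(1,1)$-current whose support has dimension
$n-1$, with $N$ facets. Then $T$ has a potential which is the maximum of
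at most $N+1$ affine functions. In particular, $\Supp T$ is a finite union
of convex polyhedra.
\end{cor}

\begin{rem}\label{rem:reading}
The theorem remains true under a stricter and a looser version of
Definition \ref{def:dimension}. For the stricter one, we could require the
facets to be dense in $S=\Supp T$. This is automatic: by Lemma
\ref{lem:connected}, the potential is affine on any open ball which meets
no facet.

For the looser one, we could let $S\setminus Z$ have infinitely many
components, and ask only that it be covered by connected smooth
hypersurfaces $M_{1},\dots,M_{N}\subset S$, which may cross each other
along $Z$. Then $\Gamma$ is still connected, so the slopes
$\nabla\ell_{C}$ in the proof above are still integral. It remains to see
that only finitely many functions $\ell_{C}$ occur. Each is determined by
its slope, since it touches $f$ from below. On a ball $B$ the convex
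function $f$ is Lipschitz, so it is the maximum of finitely many
$\ell_{C}$ there, and $S\cap B$ lies in finitely many hyperplanes. The
tangent plane of $M_{k}$ is one of these on a dense subset of
$M_{k}\cap B$, and so, by continuity, it is locally constant. Being
connected, $M_{k}$ lies in a hyperplane $H_{k}$. By Lemma
\ref{lem:connected}, $f$ is affine on each of the finitely many convex
components of $\R^{n}\setminus\bigcup_{k}H_{k}$, as required.

In every version the pieces must be taken connected. Otherwise
$\sum_{k\in\Z}\delta(x_{1}-k)\,dx_{1}\wedge d\xi_{1}$, whose support is a
smooth hypersurface, would be a counterexample.
\end{rem}

\end{document}
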